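\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\Z{\mathcal Z}
\def\cH{\mathcal H}
\def\M{\mathcal M}
\def\oP{\overline P}
\def\oQ{\overline Q}
\def\oJ{\overline J}
\def\oX{\overline X}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Quadratic control without uniform stabilizability]{Infinite Horizon and Ergodic Quadratic Control with Stochastic Coefficients without Uniform Stabilizability}
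\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quadratic control of an affine equation with stochastic coefficients and control dependent noise, when the state cost may be degenerate and the solution of the Riccati equation may be unbounded. In the infinite horizon case we give a finite cost condition which is necessary and sufficient for the Riccati synthesis. In the ergodic case we give a condition under which one feedback is asymptotically optimal on all long time windows. It is also necessary if the forcing may depend on an independent noise. For a coercive cost it holds when the Riccati solution is $o(t)$, and this rate is sharp. For stationary or random periodic coefficients the finite cost condition alone is enough, and optimality also holds path by path.
\end{abstract}
\maketitle

\section{Introduction}

Linear quadratic problems with random coefficients lead to Backward Stochastic Riccati Equations (BSREs), which were introduced by Bismut \cite{Bi} and solved on bounded intervals by Tang \cite{Ta,Ta2}. We are concerned with long horizons. The state $X_t\in\R^n$ solves
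\begin{equation}\label{state}
dX_t=(A_tX_t+B_tu_t+f_t)\,dt+\sum_{i=1}^d(C^i_tX_t+D^i_tu_t+\sigma^i_t)\,dW^i_t,\qquad X_0=x,
\end{equation}
and, with $\ell_t=\la S_tX_t,X_t\ra+|u_t|^2$, the costs are
\begin{equation}\label{costs}
J_T(x,u)=\E\int_0^T\ell_t\,dt\quad(T\le\infty),\qquad J^\alpha(x,u)=\E\int_0^\infty e^{-2\alpha t}\ell_t\,dt.
\end{equation}
Their infima over $u$ are $\oJ_T(x)$ and $\oJ^\alpha(x)$. We call $(f,\sigma)$ the \emph{forcing}, and the system with $f=\sigma=0$ \emph{unforced}.

Guatteri and Tessitore \cite{GT} (for $D=0$, in infinite dimensions) and Guatteri and Masiero \cite{GM} constructed the minimal solution $\oP$ of the BSRE on the half line. They assume that the unforced optimal cost from each time $t$ has a deterministic bound. The forced problem is treated in \cite{GM} for bounded data, $\sigma=0$, and
\begin{equation}\label{unif}
S\ge\epsilon I,\qquad \sup_{t\ge0}\|\oP_t\|_{L^\infty(\Omega)}<\infty .
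\end{equation}
Theorem 5.2 of that paper gives the optimal feedback for $J_\infty$ when $f$ is square integrable. Theorem 6.7 expresses $\liminf_{\alpha\to0}\alpha\oJ^\alpha(x)$ through equations that depend on $\alpha$. Stationary and random periodic coefficients were then studied in \cite{GM2} and \cite{WZ}, again with coercive costs and exponentially stabilizable systems.

The strongest ergodic result known to us is due to Lin and Touzi \cite{LT}; see \cite{DI,AE} for deterministic coefficients. For bounded data satisfying \eqref{unif}, they prove that one affine feedback is optimal for every nonincreasing averaging kernel, and they compute the values from the undiscounted equations. In all these works on the forced problem with random coefficients, the closed loop system is uniformly exponentially stable. Our aim is to determine what can replace \eqref{unif}.

For the infinite horizon problem both parts of \eqref{unif} can be dropped, together with the integrability of $f$. By Theorem \ref{synthesis}, the Riccati synthesis is possible if and only if the cost can be kept finite by a controller who begins to act arbitrarily late.

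For the ergodic problem the finite cost condition is not enough. Let $P^T$ solve the BSRE with $P^T_T=0$. The condition we find is
\begin{equation}\label{relaxintro}
\text{for every }c>1,\qquad P^T_t\le 2P^{ct}_t\quad\text{for all large $t$ and all }T\ge t.
\end{equation}
Under \eqref{relaxintro}, every forcing of finite mean cost admits a Riccati feedback which is optimal up to $o(T)$ on each window $[aT,bT]$. The comparison is with a controller who works on a slightly larger window and chooses the initial state freely. Conversely, this property implies \eqref{relaxintro} when one component of $W$ does not multiply the control (Theorem \ref{ergodic}). Optimality for all the kernels of \cite{LT} follows. If $S\ge\epsilon I$, then \eqref{relaxintro} holds as soon as
\[
\|\oP_t\|_{L^\infty(\Omega)}=o(t).
\]
This cannot be weakened to $\oP_t\le\delta(1+t)$ for any $\delta>0$: the vanishing discount method may then give the wrong value (Example \ref{sharp}).

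For stationary or random periodic data no growth condition is needed (Theorem \ref{stationary}). Assuming neither stabilizability nor coercivity, we identify a constant $\lambda$ that bounds the average cost of every control from below, almost surely. When it is finite, we give a necessary and sufficient condition for $2\alpha\oJ^\alpha(x)\to\lambda$. If the unforced system satisfies the finite cost condition, a Riccati feedback attains $\lambda$ both in mean and pathwise, although $\oP_t$ may be an unbounded random variable.

Since exponential stability is not available, we measure trajectories by their cost only. The optimal trajectory is obtained by orthogonal projection, and the dual equation is solved afterwards.

Section 2 recalls the finite horizon theory. Section 3 treats the infinite horizon problem and Section 4 the dual equation. Sections 5 and 6 treat the ergodic problem, for general and for stationary coefficients.

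\section{Linear quadratic control on a bounded interval}

Let $W$ be a $d$-dimensional Brownian motion, and let $(\F_t)$ be the augmented filtration generated by $W$ and an independent $\sigma$-field $\F_0$. We write $\E_t=\E[\,\cdot\,|\F_t]$. Up to null sets, $\F_0$ is either trivial, or atomless and countably generated. The second case is needed only in Section 6. In that case $\F_0$ is generated by an auxiliary Brownian motion on $[-1,0]$, so results for Brownian filtrations apply. The costs \eqref{costs} are then conditioned on $\F_0$, and their infima are essential infima.

\begin{remark}\label{local}
Conditioning $\Pr$ on an event of $\F_0$ changes neither the setting nor the costs. Given countably many finite $\F_0$-measurable variables, $\Omega$ splits, up to a null set, into countably many such events on which each variable is bounded. We call this \emph{localization}.
\end{remark}

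The following is assumed throughout.

\begin{hypothesis}\label{gen}
The data $A,B,C^i,D^i,S,f,\sigma^i$ are predictable and bounded on $[0,T]\times\Omega$ for each $T$. The matrix $S$ is symmetric and nonnegative.
\end{hypothesis}

A \emph{control} is an $\R^k$-valued predictable process with locally square integrable paths. The \emph{output} of a solution of \eqref{state} is $z=(\sqrt S X,u)$, so that $\ell=|z|^2$. Let $\Z(s,t)$ be the set of outputs on $[s,t]$, for all controls and all $\F_s$-measurable $X_s$. It is an affine space, and the difference of two of its elements is an unforced output. Put
\[
\|z\|_{s,t}^2=\E\int_s^t|z|^2,\qquad \mu(s,t)=\inf_{z\in\Z(s,t)}\|z\|^2_{s,t}.
\]
The Hilbert space of predictable $\R^{n+k}$-valued processes with $\|z\|:=\|z\|_{0,\infty}<\infty$ is denoted by $\cH$. We write $(z,h)=\E\int_0^\infty\la z,h\ra dt$ whenever the integral converges absolutely. The letter $K$ denotes constants.

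With the notation
\begin{gather*}
R=I+\sum_i(D^i)^*PD^i,\qquad \Lambda=-R^{-1}\Big[B^*P+\sum_i(D^i)^*(PC^i+Q^i)\Big],\\
\eta=B^*r+\sum_i(D^i)^*(g^i+P\sigma^i),\qquad F=2\la r,f\ra+\sum_i\la P\sigma^i+2g^i,\sigma^i\ra-\la R^{-1}\eta,\eta\ra,
\end{gather*}
the BSRE, the dual equation and the equation for the constant term are
\begin{align}
-dP&=\Big[A^*P+PA+S+\sum_i\big((C^i)^*PC^i+(C^i)^*Q^i+Q^iC^i\big)-\Lambda^*R\Lambda\Big]dt-\sum_iQ^idW^i,\label{ric}\\
-dr&=\Big[A^*r+Pf+\sum_i\big((C^i)^*(g^i+P\sigma^i)+Q^i\sigma^i\big)+\Lambda^*\eta\Big]dt-\sum_ig^idW^i,\label{dual}\\
-d\kappa&=F\,dt-\sum_i\chi^idW^i.\label{const}
\end{align}
In a solution, $P,r,\kappa$ are continuous and adapted, $P$ is symmetric and nonnegative, and $Q,g,\chi$ are predictable with locally square integrable paths. Given solutions of \eqref{ric} and \eqref{dual}, the feedback
\begin{equation}\label{feedback}
u=\Lambda X-R^{-1}\eta
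\end{equation}
yields a linear closed loop equation, which has a unique global solution \cite{Ga}. By It\^o's formula, along this solution
\begin{equation}\label{fund}
\la P_tX_t,X_t\ra+2\la r_t,X_t\ra+\int_0^t(\ell_s-F_s)\,ds\quad\text{is a local martingale.}
\end{equation}

\begin{theorem}[\cite{Ta,Ta2}]\label{tang}
Let $\rho$ be a bounded stopping time and $G\ge0$ a bounded symmetric $\F_\rho$-measurable matrix. Equation \eqref{ric} on $[0,\rho]$ with $P_\rho=G$ has a unique solution with $P$ bounded and $\E\int_0^\rho|Q|^2<\infty$. For every stopping time $\tau\le\rho$ and every $\F_\tau$-measurable $\xi$,
\[
\la P_\tau\xi,\xi\ra=\min_u\E_\tau\Big[\int_\tau^\rho\ell_t\,dt+\la GX_\rho,X_\rho\ra\Big]
\]
for the unforced system with $X_\tau=\xi$. The minimum is attained by $u=\Lambda X$.
\end{theorem}

A random $\rho$ reduces to a deterministic one on multiplying the data by $1_{[0,\rho]}$. We write $P^T$ for the solution with $\rho=T$ and $G=0$, extended by zero after $T$. It is nondecreasing in $T$.

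\begin{remark}\label{augm}
As is well known, $(X,1)\in\R^{n+1}$ solves the unforced system with data
\[
\begin{pmatrix}A&f\\0&0\end{pmatrix},\quad\begin{pmatrix}B\\0\end{pmatrix},\quad\begin{pmatrix}C^i&\sigma^i\\0&0\end{pmatrix},\quad\begin{pmatrix}D^i\\0\end{pmatrix},\quad\begin{pmatrix}S&0\\0&0\end{pmatrix}.
\]
The blocks of its BSRE, for the unknown $\widehat P=\left(\begin{smallmatrix}P&r\\r^*&\kappa\end{smallmatrix}\right)$, are \eqref{ric}--\eqref{const}. We define $\widehat P^T$ accordingly. Its upper left block is $P^T$.
\end{remark}

\section{The optimal feedback in the infinite horizon case}

\begin{definition}\label{fc}
The system satisfies the \emph{finite cost condition} if there are bounded stopping times $\tau_m\uparrow\infty$ such that, for all $m$ and $x$, some control vanishing on $[0,\tau_m]$ has $J_\infty(x,u)<\infty$ a.s.
\end{definition}

\begin{theorem}\label{synthesis}
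The following are equivalent:
\begin{enumerate}
\item[(a)] the finite cost condition holds;
\item[(b)] $\sup_N\sup_{t\le T}|\widehat P^N_t|<\infty$ a.s. for every $T$;
\item[(c)] equations \eqref{ric}--\eqref{const} have a solution on $[0,\infty)$ with $\widehat P\ge0$.
\end{enumerate}
If they hold, then for every bounded stopping time $\tau$ and every $\F_\tau$-measurable $\xi$:
\begin{enumerate}
\item there is a minimal solution in (c), and $\widehat P^N_\tau\uparrow\widehat P_\tau$; its upper left block $(\oP,\oQ)$ is the minimal solution of \eqref{ric};
\item the feedback \eqref{feedback} built from it gives the unique control minimizing $\E_\tau\int_\tau^\infty\ell_t\,dt$ subject to $X_\tau=\xi$;
\item the minimum is $\la\oP_\tau\xi,\xi\ra+2\la r_\tau,\xi\ra+\kappa_\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
The vectors $(x,1)$ span $\R^{n+1}$. Hence (a) is equivalent to the same condition for the system of Remark \ref{augm}. We may therefore assume that the system is unforced and drop the hats.

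(a)$\Rightarrow$(b). Let $\Phi$ be the fundamental matrix for $u=0$, which is continuous and invertible. Fix $m$, and let $\Xi$ be the sum of the variables $\int_0^\infty\ell\,dt$ given by (a) for the vectors of the standard basis. By localization, $\Xi$ is integrable. Theorem \ref{tang} gives $\operatorname{tr}(\Phi_t^*P^N_t\Phi_t)\le\E_t\Xi$ for $t\le\tau_m$. The right side is a continuous martingale, so (b) follows.

(b)$\Rightarrow$(c). The process $\Theta_t=\sup_N\sup_{s\le t}|P^N_s|$ is finite, adapted, nondecreasing and left continuous. By localization, $\Theta_0$ is bounded. The stopping times $\rho_m=m\wedge\inf\{t:\Theta_t>\Theta_0+m\}$ increase to infinity, and $\Theta_{\rho_m}\le\Theta_0+m$.

Fix $\rho=\rho_m$, and let $P$ be the solution on $[0,\rho]$ with the bounded final datum $\lim_NP^N_\rho$. For $N\ge m$, Theorem \ref{tang} gives $P^N\le P$ on $[0,\rho]$. For a stopping time $\tau\le\rho$ and $X_\tau=x$, put
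\[
I_N(u)=\E\Big[\int_\tau^\rho\ell_t\,dt+\la P^N_\rho X_\rho,X_\rho\ra\Big].
\]
These functionals are convex and continuous on $L^2$, and they increase with $N$. Their minimizers $u^N$ are bounded in $L^2$, so a subsequence converges weakly to some $u$. Along it, for each $N'$,
\[
I_{N'}(u)\le\liminf_N I_{N'}(u^N)\le\lim_N\E\la P^N_\tau x,x\ra .
\]
Letting $N'\to\infty$ gives $\E\la P_\tau x,x\ra\le\lim_N\E\la P^N_\tau x,x\ra$. Hence $P^N_\tau\uparrow P_\tau$. In particular the solutions obtained for different $m$ are consistent, and they define a solution on $[0,\infty)$.

(c)$\Rightarrow$(a). Let $P$ be any solution, and use $u=\Lambda X$ from $X_\tau=\xi$. Then $\la P_tX_t,X_t\ra+\int_\tau^t\ell$ is a nonnegative local martingale, so
\begin{equation}\label{upper}
\E_\tau\int_\tau^\infty\ell_t\,dt\le\la P_\tau\xi,\xi\ra .
\end{equation}
This gives (a) with $\tau_m=m\wedge\inf\{t:|P_t|\ge|P_0|+m\}$.

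Finally, every control costs at least $\la P^N_\tau\xi,\xi\ra$ for every $N$. By \eqref{upper}, the solution constructed above is therefore minimal, its feedback is optimal, and (3) holds. The optimal output is unique because the cost is a strictly convex function of the output.
\end{proof}

\begin{remark}\label{compare}
Assume \eqref{unif} and $\sigma=0$, and use $u=\Lambda X$ after time $m$. The drift of $\la\oP X,X\ra$ is $-\ell+2\la\oP X,f\ra\le-\ell/2+K|f|^2$. Thus
\[
\E\int_m^T\ell\,dt\le K\Big(\E|X_m|^2+\E\int_m^T|f|^2dt\Big),
\]
and the assumptions of \cite[Theorem 5.2]{GM} imply (a).

The delay in Definition \ref{fc} cannot be omitted. For $dX=1_{[0,1]}(t)u\,dt$ and $S=1$, the optimal cost from time $0$ is finite for every $x$, but $P^N_1\to\infty$.
\end{remark}

\section{The dual equation on the half line}

In this section the \emph{unforced} system satisfies the finite cost condition, and $R,\Lambda$ and \eqref{dual} refer to $(\oP,\oQ)$. The forced problem may have infinite cost. By localization we assume $\oP_0$ bounded. We fix stopping times $\rho_m\le m$, $\rho_m\uparrow\infty$, such that $\oP$ is bounded on $[0,\rho_m]$.

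Let $h^{\tau,\xi}$ be the optimal unforced output from the state $\xi$ at time $\tau$, extended by zero before $\tau$. It is linear in $\xi$, and $\|h^{\tau,\xi}\|^2=\E\la\oP_\tau\xi,\xi\ra$. We use two subspaces of $\cH$:
\begin{itemize}
\item $\cH_s$ consists of the elements that coincide on $[s,\infty)$ with some $h^{s,\xi}$; it increases with $s$;
\item $\M$ consists of the unforced outputs with initial state $0$; it is closed, because the control is part of the output and the state depends continuously on it.
\end{itemize}

\begin{proposition}\label{costate}
Let $\bar z=(\sqrt S\,\oX,\bar u)\in\Z(0,\infty)$. Suppose that for every integer $s$
\begin{equation}\label{orth}
\E\int_0^\infty|\bar z||h|\,dt\le K_s\|h\|\quad(h\in\cH_s),\qquad(\bar z,h)=0\quad(h\in\M\cap\cH_s).
\end{equation}
Then \eqref{dual} has a solution on $[0,\infty)$ such that $(\oX,\bar u)$ satisfies \eqref{feedback}. The process $y=\oP\,\oX+r$ satisfies $\E\sup_{t\le\rho_m}|y_t|^2<\infty$ and, for stopping times $\tau\le\rho_m$,
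\begin{equation}\label{riesz}
\E\la y_\tau,\xi\ra=(\bar z,h^{\tau,\xi}),\qquad\xi\in L^2(\F_\tau).
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho=\rho_m$. By \eqref{orth} and the Riesz theorem, \eqref{riesz} with $\tau=\rho$ defines $y_\rho\in L^2(\F_\rho)$. With this final datum, solve on $[0,\rho]$ the Lipschitz equation
\[
-dy=\Big[A^*y+\sum_i(C^i)^*q^i+S\oX\Big]dt-\sum_iq^idW^i.
\]
Let $(Y,v)$ be a square integrable unforced state and control on $[\tau,\rho]$. Let $h$ be its output, extended by zero before $\tau$ and by $h^{\rho,Y_\rho}$ after $\rho$. It\^o's formula for $\la y,Y\ra$ gives
\[
(\bar z,h)=\E\la y_\tau,Y_\tau\ra+\E\int_\tau^\rho\Big\la\bar u+B^*y+\sum_i(D^i)^*q^i,\,v\Big\ra dt.
\]
For $\tau=0$ and $Y_0=0$ the left side vanishes for every $v$. Hence
\begin{equation}\label{max}
\bar u+B^*y+\sum_i(D^i)^*q^i=0.
\end{equation}
Taking $h=h^{\tau,\xi}$ now gives \eqref{riesz} for all $\tau\le\rho$. It follows that the pairs $(y,q)$ for different $m$ are consistent. Set
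\begin{equation}\label{rg}
r=y-\oP\,\oX,\qquad g^i=q^i-\oQ^i\oX-\oP(C^i\oX+D^i\bar u+\sigma^i).
\end{equation}
Then \eqref{max} reads $R(\bar u-\Lambda\oX)+\eta=0$, which is \eqref{feedback}. By \eqref{ric}, $r$ has martingale integrand $g$, and the drift of $-r$ is
\[
A^*r+\oP f+\sum_i\big((C^i)^*(g^i+\oP\sigma^i)+\oQ^i\sigma^i\big)+\Lambda^*R(\Lambda\oX-\bar u).
\]
The last term equals $\Lambda^*\eta$, so \eqref{dual} holds.
\end{proof}

Since \eqref{feedback} is affine, the same feedback started from $x$ has the output
\begin{equation}\label{otherx}
\bar z+h^{0,\,x-\oX_0}.
\end{equation}

\section{Ergodic control with general coefficients}

In this section $\F_0$ is trivial.

\begin{hypothesis}\label{relax}
For every $c>1$ there is $t_c$ such that $P^T_t\le2P^{ct}_t$ a.s. for all $T\ge t\ge t_c$.
\end{hypothesis}

\begin{definition}
The forcing has \emph{finite mean cost} if $\mu(T,cT)=O(T)$ as $T\to\infty$, for some $c>1$. A control with output $z$ is \emph{ergodically optimal} if $\|z\|_{0,T}^2=O(T)$ and, whenever $0<a'<a<b<b'$,
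\begin{equation}\label{window}
\|z\|^2_{aT,bT}\le\mu(a'T,b'T)+o(T).
\end{equation}
\end{definition}

The mean cost is finite if $\limsup\oJ_T(x)/T$ or $\limsup\alpha\oJ^\alpha(x)$ is finite for some $x$. This covers bounded data under \eqref{unif}: see Remark \ref{compare} for $\sigma=0$ and \cite{LT} in general.

Assume Hypothesis \ref{relax}. For large $t$ the matrices $P^T_t$ are bounded uniformly in $T$. Using the zero control until $t$, we see that the same holds on $[0,t]\times\Omega$. So Theorem \ref{synthesis} applies to the unforced system, and Section 4 applies with $\rho_m=m$. Moreover, every unforced output $\zeta$ with state $Y$ satisfies
\begin{equation}\label{obs}
\|h^{t,Y_t}\|^2\le2\,\E\la P^{ct}_tY_t,Y_t\ra\le2\|\zeta\|^2_{t,ct},\qquad t\ge t_c.
\end{equation}
The next lemma takes the place of the Datko theorem used in \cite{GM}. Put $s_0=\max(1,t_{\sqrt2})$.

\begin{lemma}\label{tail}
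Assume Hypothesis \ref{relax}, and let $\|z\|_{0,T}\le M\sqrt T$ for $T\ge s_0$. For $s\ge s_0$, $h\in\cH_s$ and $j\ge0$,
\[
\E\int_{2^js}^\infty|z||h|\,dt\le5M\,2^{-j/2}\sqrt s\,\|h\|,\qquad\E\int_0^\infty|z||h|\,dt\le6M\sqrt s\,\|h\|.
\]
\end{lemma}

\begin{proof}
For $t\ge s$, \eqref{obs} gives $\|h\|^2_{t,\infty}\le2\|h\|^2_{t,\sqrt2t}$, that is, $\|h\|^2_{\sqrt2t,\infty}\le\frac12\|h\|^2_{t,\infty}$. Hence $\|h\|_{2^is,\infty}\le2^{-i}\|h\|$. Apply the Cauchy--Schwarz inequality on $[0,s]$ and on each $[2^is,2^{i+1}s]$, and sum.
\end{proof}

\begin{lemma}\label{extremal}
Assume Hypothesis \ref{relax} and finite mean cost. There is an output $\bar z$ with initial state $0$ which satisfies \eqref{orth} and $\|\bar z\|^2_{0,T}=O(T)$.
\end{lemma}

\begin{proof}
We first construct an output whose cost grows linearly. Choose $c>1$ with $\mu(T,c^2T)=O(T)$, and let $T_j=c^jT_0$ with $T_0$ large. For $j\ge1$ choose $z^j\in\Z(T_j,T_{j+2})$, with state $X^j$ and squared norm at most $KT_j$. Let $(X^0,z^0)$ correspond to $x=0$ and $u=0$ on $[0,T_2]$. Put $h^j=h^{T_j,\xi_j}$, where $\xi_j=X^{j-1}_{T_j}-X^j_{T_j}$. By \eqref{obs} for $z^{j-1}-z^j$, we have $\|h^j\|^2\le KT_j$. The process
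\[
z=z^01_{[0,T_1)}+\sum_{j\ge1}\big(z^j1_{[T_j,T_{j+1})}+h^j\big)
\]
is an output, since the jumps of the state cancel. Summing a geometric series gives $\|z\|_{0,T}\le M\sqrt T$ for $T\ge s_0$, for some $M$.

Let $\Pi$ be the orthogonal projection of $\cH$ onto $\M$, and let $\zeta^N=\Pi(z1_{[0,N]})$. Suppose that $\phi\in\cH$ vanishes after $s\ge s_0$. The point of $\M$ nearest to $\phi$ must be optimal after $s$, so $\Pi\phi\in\cH_s$. By Lemma \ref{tail},
\[
(\zeta^N,\phi)=(z1_{[0,N]},\Pi\phi)
\]
is bounded by $6M\sqrt s\|\phi\|$ and converges as $N\to\infty$. Thus $\|\zeta^N\|_{0,s}\le6M\sqrt s$, and $\zeta^N$ converges weakly on bounded intervals. The limit $\zeta$ is an unforced output with initial state $0$ and obeys the same bound.

Set $\bar z=z-\zeta$. Lemma \ref{tail} gives the first part of \eqref{orth}. For $h\in\M\cap\cH_s$ we have $(z1_{[0,N]}-\zeta^N,h)=0$. The tail bound of Lemma \ref{tail} is uniform in $N$, so we may pass to the limit and obtain $(\bar z,h)=0$.
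\end{proof}

\begin{theorem}\label{ergodic}
\begin{enumerate}
\item Assume Hypothesis \ref{relax}. For every forcing of finite mean cost, \eqref{dual} has a solution on $[0,\infty)$ such that the feedback \eqref{feedback} is ergodically optimal from every $x$.
\item Conversely, let $D^d=0$. If every forcing of finite mean cost with $\sigma=0$ admits an ergodically optimal control from $x=0$, then Hypothesis \ref{relax} holds.
\end{enumerate}
\end{theorem}

Adding to $W$ an independent component with zero coefficients does not change $P^T$. So, for arbitrary $D$, Hypothesis \ref{relax} is necessary and sufficient once the forcing may depend on one more Brownian motion.

\begin{proof}
(1) Take $\bar z$ from Lemma \ref{extremal}. It has the feedback form by Proposition \ref{costate}. Adding an element of $\cH$ changes $\|\bar z\|^2_{aT,bT}$ by $O(\sqrt T)$. By \eqref{otherx}, it is therefore enough to prove \eqref{window} for $\bar z$.

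Choose $z\in\Z(a'T,b'T)$ with squared norm at most $\mu(a'T,b'T)+1$, which is $O(T)$. The unforced output $\zeta=\bar z-z$, with state $Y$, has squared norm at most $KT$ on this window. Fix an integer $p$. Divide each of $[a'T,aT]$ and $[bT,b'T]$ into $p$ intervals whose endpoints are in geometric progression. In each of the two families, $\zeta$ has squared norm at most $KT/p$ on some interval. Let $s_1,s_2$ be the left endpoints of these intervals. For large $T$, \eqref{obs} gives
\[
\|h_i\|^2\le2KT/p,\qquad h_i:=h^{s_i,Y_{s_i}},\quad i=1,2.
\]
The process $\zeta1_{[s_1,s_2)}-h_1+h_2$ belongs to $\M\cap\cH_{s_2}$, so it is orthogonal to $\bar z$. By Lemma \ref{tail},
\[
|(\bar z,\zeta1_{[s_1,s_2)})|\le|(\bar z,h_1)|+|(\bar z,h_2)|\le K'T/\sqrt p,
\]
where $K'$ does not depend on $p$ or $T$. Consequently
\[
\|\bar z\|^2_{aT,bT}\le\|\bar z\|^2_{s_1,s_2}\le\|z\|^2_{s_1,s_2}+2(\bar z,\zeta1_{[s_1,s_2)})\le\mu(a'T,b'T)+1+2K'T/\sqrt p.
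\]
Since $p$ is arbitrary, \eqref{window} follows.

(2) Fix $c>1$. We claim that
\begin{equation}\label{doubling}
P^{c^2t}_t\le\tfrac43P^{ct}_t\quad\text{a.s., for all large }t.
\end{equation}
Otherwise there are $t_j>0$ with $t_{j+1}>c^3t_j$, and bounded $\F_{t_j}$-measurable $\xi_j$, such that
\[
\E\la P^{c^2t_j}_{t_j}\xi_j,\xi_j\ra=4t_j,\qquad\E\la P^{ct_j}_{t_j}\xi_j,\xi_j\ra<3t_j.
\]
We use a forcing made of short impulses with random signs:
\[
f=\sum_j\delta_j^{-1}\varepsilon_j\xi_j1_{(t_j+\delta_j,\,t_j+2\delta_j]},\qquad\varepsilon_j=\operatorname{sgn}(W^d_{t_j+\delta_j}-W^d_{t_j}).
\]
Drop the index $j$ and put $t'=t+2\delta$. We choose the numbers $\delta$ recursively, so small that $t'<c^{1/4}t$ and
\begin{enumerate}
\item[(i)] $\mu(c^{-1/2}t,ct)\le3t$;
\item[(ii)] if $X_0=0$ and $\|u\|_{0,c^2t}\le t$, then $\|z\|^2_{t,c^2t}\ge\frac72t$.
\end{enumerate}
For (i), start from $0$, use no control until $t'$, and then act optimally for the horizon $ct$. As $\delta\to0$, we have $X_{t'}-\varepsilon\xi\to0$ in $L^2$. The cost therefore tends to $\E\la P^{ct}_t\xi,\xi\ra<3t$.

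For (ii), write $P=P^{c^2t}$. Uniformly over the controls in question, $X$ is bounded in $L^2$ on $[t,t']$ as $\delta\to0$, and
\[
X_{t'}=X_t+\sum_{i<d}\int_t^{t'}D^iu\,dW^i+\varepsilon\xi+o(1)\quad\text{in }L^2.
\]
The variable $\varepsilon P_t\xi$ is a stochastic integral over $[t,t']$ with respect to $W^d$, so it is orthogonal to the first two terms. Also $P_{t'}\xi\to P_t\xi$ in $L^2$. Hence
\[
\|z\|^2_{t,c^2t}\ge\E\la P_{t'}X_{t'},X_{t'}\ra\ge2\E\la X_{t'},\varepsilon P_{t'}\xi\ra-\E\la P_{t'}\xi,\xi\ra=4t+o(1),
\]
which gives (ii).

A window $[T,c^{1/2}T]$ either misses all the impulses, and then $\mu=0$, or is contained in some $[c^{-1/2}t_j,ct_j]$. By (i), $f$ has finite mean cost. Let $z$ be the output of an ergodically optimal control from $0$. Since $\mu(c^{1/4}t_j,c^3t_j)=0$, (i) and \eqref{window} give
\[
\|z\|^2_{t_j,c^{1/2}t_j}\le3t_j+o(t_j),\qquad\|z\|^2_{c^{1/2}t_j,c^2t_j}=o(t_j).
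\]
Since $\|z\|_{0,T}=O(\sqrt T)$, this contradicts (ii) for large $j$. So \eqref{doubling} holds.

We conclude by a receding horizon argument, of the kind used in \cite{GR}. Let $t$ be large and $T_j=c^jt$. Start the unforced system from a bounded $Y_t=\xi$. On $[T_j,T_{j+1}]$ use the feedback which is optimal for the horizon $T_{j+2}$. Let $a_j$ be the expected cost on this interval, and $e_j=\E\la P^{T_{j+2}}_{T_j}Y_{T_j},Y_{T_j}\ra$. By Theorem \ref{tang} and \eqref{doubling},
\[
a_j\ge\tfrac34e_j,\qquad e_j-a_j=\E\la P^{T_{j+2}}_{T_{j+1}}Y_{T_{j+1}},Y_{T_{j+1}}\ra\ge\tfrac34e_{j+1}.
\]
Thus $e_{j+1}\le e_j/3$, and for every $T\ge t$
\[
\E\la P^T_t\xi,\xi\ra\le\sum_ja_j\le\tfrac32e_0\le2\,\E\la P^{ct}_t\xi,\xi\ra .
\]
Since $\xi$ is arbitrary, Hypothesis \ref{relax} holds.
\end{proof}

As in \cite{LT}, a \emph{kernel} is a nonincreasing right continuous function $\varphi:[0,\infty)\to[0,\infty)$ with integral one. Put $\mathcal A_T(u)=T^{-1}\E\int_0^\infty\varphi(t/T)\ell_t\,dt$. The kernels $1_{[0,1)}$ and $e^{-t}$ give $J_T/T$ and $2\alpha J^\alpha$, where $2\alpha=1/T$.

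\begin{corollary}\label{kernels}
If $\bar u$ is ergodically optimal from $x$, then for every kernel
\[
\liminf_{T\to\infty}\mathcal A_T(\bar u)=\inf_u\liminf_{T\to\infty}\mathcal A_T(u)=\liminf_{T\to\infty}\inf_u\mathcal A_T(u),
\]
and the same holds with upper limits. Moreover $\alpha\big[J^\alpha(x,\bar u)-\oJ^\alpha(x)\big]\to0$ as $\alpha\to0$.
\end{corollary}

\begin{proof}
Use \eqref{window} with $b=1$, $b'=c$ and $a$ small, together with $J_{aT}(x,\bar u)\le K(1+aT)$. For all $c>1$ and $\delta>0$ we obtain
\[
J_T(x,\bar u)\le\oJ_{cT}(x)+\delta T+K_{c,\delta},\qquad T>0.
\]
Now $\mathcal A_T(u)=-T^{-1}\int J_{sT}(x,u)\,d\varphi(s)$ and $-\int s\,d\varphi(s)=1$. Hence
\[
\mathcal A_T(\bar u)\le c\inf_u\mathcal A_{cT}(u)+o(1).
\]
The first assertion follows on taking lower or upper limits and letting $c\downarrow1$. For the exponential kernel this inequality reads $\alpha J^{c\alpha}(x,\bar u)\le\alpha\oJ^\alpha(x)+o(1)$. Since $e^{-2\alpha t}-e^{-2c\alpha t}\le2(c-1)e^{-\alpha t}$, we also have $\alpha(J^\alpha-J^{c\alpha})(x,\bar u)\le K(c-1)$ for $\alpha\le1$. This gives the second assertion.
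\end{proof}

\begin{corollary}\label{sublinear}
Let the data be bounded and $S\ge\epsilon I$. Suppose that $\oP$ exists and $\|\oP_t\|_{L^\infty(\Omega)}=o(t)$. Then Hypothesis \ref{relax} holds. If the mean cost is finite, and $F$ is built from the solution in Theorem \ref{ergodic}, then for every $x$
\[
2\alpha\oJ^\alpha(x)=2\alpha\int_0^\infty e^{-2\alpha t}\,\E F_t\,dt+o(1)\qquad(\alpha\to0),
\]
the integral being an improper one.
\end{corollary}

\begin{proof}
Let $\zeta$ be a square integrable unforced output on $[t,ct]$, with state $Y$ and $Y_t=\xi$ bounded. For almost every $s\in[t,ct]$,
\[
\E\la\oP_t\xi,\xi\ra\le\|\zeta\|^2_{t,s}+\E\la\oP_sY_s,Y_s\ra\le\|\zeta\|^2_{t,ct}+o(t)\,\E|\zeta_s|^2.
\]
Averaging over $s$ and minimizing over $\zeta$ gives $\oP_t\le(1+o(1))P^{ct}_t$. This implies Hypothesis \ref{relax}.

By Corollary \ref{kernels} and \eqref{otherx}, it remains to compute $2\alpha J^\alpha(0,\bar u)$. Put
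\[
e(t)=\E\la\oP_t\oX_t,\oX_t\ra,\qquad\psi(t)=e(t)+2\E\la r_t,\oX_t\ra=2\E\la y_t,\oX_t\ra-e(t).
\]
On bounded intervals the suprema of $|\oX|$ and $|y|$ are square integrable. By Theorem \ref{tang} and \eqref{rg}, $g$ is integrable there. We may therefore stop in \eqref{fund}, take expectations and pass to the limit, using monotone convergence for $\la R^{-1}\eta,\eta\ra$. This gives
\begin{equation}\label{meanF}
\int_0^T\E F_t\,dt=J_T(0,\bar u)+\psi(T).
\end{equation}
By \eqref{riesz} and Lemma \ref{tail}, $|\psi(t)|\le K\sqrt{t\,e(t)}+e(t)$ for $t\ge s_0$. Since $e(t)\le o(t)\E\ell_t$, we have $\int_0^Te=o(T^2)$, and so $\int_0^T|\psi|=o(T^2)$. It\^o's formula gives $\E|\oX_T|^2\le K(T+J_T(0,\bar u))$, so $\psi(T)=O(T^2)$. Now multiply \eqref{meanF} by $4\alpha^2e^{-2\alpha T}$ and integrate by parts.
\end{proof}

\begin{example}[The rate $o(t)$ is sharp]\label{sharp}
Let $a>0$ and consider the scalar problem
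\[
\dot X_t=\frac{a(u_t+1)}{1+t},\qquad\ell=X^2+u^2.
\]
Equation \eqref{ric} has the solution $p(1+t)$, where $p>0$ and $a^2p^2=1+p$. Hence $\oP_t\le p(1+t)$, and $p\to0$ as $a\to\infty$.

Let $x=-a/(a^2+2)$. The trajectory $X_t=x(1-2\alpha t)$ gives
\[
\limsup_{\alpha\to0}2\alpha\oJ^\alpha(x)\le\int_0^\infty e^{-s}\big[x^2(1-s)^2+(1+xs/a)^2\big]ds=1-\frac1{a^2+2}.
\]
In particular the mean cost is finite. We show that every control satisfies
\[
l:=\limsup_{\alpha\to0}2\alpha J^\alpha(x,u)\ge1.
\]
By Jensen's inequality we may take $u$ deterministic. For $Z(s)=X_{e^s-1}$ we have $u=Z'/a-1$, so
\[
\int_0^{e^N-1}\frac{\ell_t\,dt}{1+t}\ge N+\int_0^NZ^2ds-\frac2a\big(Z(N)-x\big).
\]
Suppose the left side, divided by $N$, had upper limit less than one. Then $Z(N)\ge G(N):=1+\frac a2\int_0^NZ^2$ for large $N$. This gives $G'\ge\frac a2G^2$, so $G$ blows up in finite time, which is impossible. On the other hand, if $l<\infty$ and $0<\delta<1$,
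\[
(e^{-2\delta}-e^{-2/\delta})\int_1^T\frac{\ell_t}{t}\,dt\le\int_{\delta/T}^{1/\delta}2J^\alpha(x,u)\,d\alpha\le(l+o(1))\log T.
\]
Letting $T\to\infty$ and then $\delta\to0$ gives $l\ge1$. So the conclusion of Corollary \ref{kernels} fails for every control.
\end{example}

\section{Ergodic control with stationary coefficients}

\begin{hypothesis}\label{stat}
There is an invertible, bimeasurable, measure preserving and ergodic map $\theta$ of $\Omega$ such that $\theta^{-1}\F_t=\F_{t+1}$ and $W_t\circ\theta=W_{t+1}-W_1$. Each of the data $\Gamma$ satisfies $\Gamma_t\circ\theta=\Gamma_{t+1}$.
\end{hypothesis}

We call processes with the last property \emph{stationary}. Only one shift is involved, so random periodic data are included. The basic example is the shift on the two-sided Wiener space. The $\sigma$-field $\F_0$ contains the past of the noise, and the values $\oJ_T(x)$ and $\oJ^\alpha(x)$ are random. They are monotone in $T$ and $\alpha$, and almost sure limits are taken along rational parameters. Define
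\[
\lambda=\sup_{L\in\mathbb N}\frac{\mu(0,L)}L\in[0,\infty].
\]
Note that $z\in\Z(j,j+L)$ if and only if $z_{\cdot+j}\circ\theta^{-j}\in\Z(0,L)$. For a process $h$, extended by zero outside its interval of definition, put
\[
(\Sigma h)_t=\sum_{j\in\mathbb Z}h_{t+j}\circ\theta^{-j}.
\]
When the series converges, $\Sigma h$ is stationary.

Comparison with an optimal stationary program is a classical idea of stochastic turnpike theory, see \cite{Ev,Ev2}. Here the cost gives no bound on the state. We rely instead on the following variant of Stricker's closedness lemma \cite{St}.

\begin{lemma}\label{closed}
\begin{enumerate}
\item $\Z(0,L)$ is closed under convergence in probability in $L^2(0,L)$.
\item If $z|_{[0,L]}\in\Z(0,L)$ for every $L$, then $z\in\Z(0,\infty)$.
\item $\inf_{z\in\Z(0,L)}\E\big[M\wedge\int_0^L|z|^2\big]\uparrow\mu(0,L)$ as $M\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
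The state is $\Phi X_0$ plus the solution started from $0$, where $\Phi$ is the uncontrolled fundamental matrix. The second term is continuous in probability with respect to the control, which is part of the output. For (1) and (2) it is thus enough to treat outputs $\sqrt S\Phi\xi$ with $\xi$ $\F_0$-measurable. Let $O_L=\E_0\int_0^L\Phi^*S\Phi\,dt$. Such an output vanishes on $[0,L]$ exactly when $\xi\in\ker O_L$.

(1) Let $\sqrt S\Phi\xi^j$ converge. We may assume that $\xi^j$ lies in the range of $O_L$. Put $\xi^{ij}=(\xi^i-\xi^j)/(1\vee|\xi^i-\xi^j|)$. By dominated convergence,
\[
\E\la O_L\xi^{ij},\xi^{ij}\ra=\E\int_0^L|\sqrt S\Phi\xi^{ij}|^2dt\to0.
\]
Since $O_L$ is positive definite on its range, $(\xi^j)$ is Cauchy in probability. Its limit produces the limit output.

(2) Let $\xi^L$ produce $z$ on $[0,L]$. Then $\xi^{L'}-\xi^L\in\ker O_L$ for $L'\ge L$. These kernels decrease, so they are constant from some $\F_0$-measurable index $L_0$ on. The initial state $\xi^{L_0}$ works for every $L$.

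(3) Let $\mu'\le\mu(0,L)<\infty$ be the limit. Choose $z^j$ with $\E[2^j\wedge\int_0^L|z^j|^2]\le\mu'+2^{-j}$, and let $G_j=\{\int_0^L|z^j|^2\le2^j\}$. Then $\sum_j\Pr(G_j^c)<\infty$. By Mazur's lemma, suitable convex combinations of $\{z^j1_{G_j}:j\ge N\}$ converge in $L^2$, as $N\to\infty$, to some $z$ with $\|z\|^2_{0,L}\le\mu'$. By the Borel--Cantelli lemma, the same combinations of the $z^j$ converge to $z$ in probability. So $z\in\Z(0,L)$ by (1), and $\mu(0,L)\le\mu'$.
\end{proof}

\begin{lemma}\label{star}
Assume Hypothesis \ref{stat} and $\lambda<\infty$. There is a unique stationary output $z^\star$ with $\|z^\star\|^2_{0,1}=\lambda$. It satisfies $\E\int_0^1\la z^\star,\zeta\ra dt=0$ for every stationary unforced output $\zeta$ with $\|\zeta\|_{0,1}<\infty$.
\end{lemma}

\begin{proof}
Choose $z^N\in\Z(0,N)$ with $\|z^N\|^2_{0,N}\le\lambda N+1$. The process $N^{-1}\Sigma z^N$ is stationary, and by convexity its squared norm on $[0,1]$ is at most $\lambda+1/N$. A subsequence converges weakly on bounded intervals to a stationary $z^\star$ with $\|z^\star\|^2_{0,1}\le\lambda$.

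On $[0,L]$, the terms of $\Sigma z^N$ with $0\le j\le N-L$ belong to $\Z(0,L)$. There are at most $2L$ other nonzero terms, each of norm $O(\sqrt N)$. So the distance from $N^{-1}\Sigma z^N$ to the closed convex set $\Z(0,L)\cap L^2$ tends to zero. By Lemma \ref{closed}, $z^\star$ is an output.

Every stationary output $z$ satisfies $L\|z\|^2_{0,1}\ge\mu(0,L)$, hence $\|z\|^2_{0,1}\ge\lambda$. Thus $z^\star$ is the element of least norm in the affine space of stationary outputs. Uniqueness and orthogonality follow.
\end{proof}

\begin{lemma}\label{clock}
Assume in addition that the unforced system satisfies the finite cost condition. After localization, $z^\star$ satisfies \eqref{orth}.
\end{lemma}

\begin{proof}
We show that optimal unforced outputs decay exponentially with respect to a random clock. We have $0\le P^L_0\uparrow\oP_0$, and $\oP_0$ is positive definite on its range. So for some integer $L$ the event $\{\oP_0\le2P^L_0\}$ has positive probability. Let $\gamma_0$ be its indicator, and put
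\[
\gamma_j=\gamma_0\circ\theta^j,\qquad\delta=\frac1{4L},\qquad w_j=(1+\delta)^{\gamma_0+\dots+\gamma_j},\qquad\beta=\sum_{i\ge0}4^{-i}\gamma_{-i}.
\]
The variable $\beta$ is $\F_0$-measurable, and it is positive by ergodicity.

Let $h\in\cH_s$ with $s$ an integer, and $a_j=\int_j^{j+1}|h|^2$. For $i\ge s$, the definition of $\gamma_i$ gives
\[
\gamma_i\,\E_i\sum_{j\ge i}a_j\le2\,\E_i\sum_{j=i}^{i+L-1}a_j.
\]
Also $w_{j\wedge N}\le2^{s+1}+\delta\sum_{s<i\le j\wedge N}\gamma_iw_{i-1}$. Therefore
\[
\E\sum_jw_{j\wedge N}a_j\le2^{s+1}\|h\|^2+2\delta L\,\E\sum_jw_{j\wedge N}a_j.
\]
Absorbing the last term and letting $N\to\infty$, we get
\begin{equation}\label{weighted}
\E\sum_jw_ja_j\le2^{s+2}\|h\|^2.
\end{equation}

Next let $N_j=\gamma_{-j}+\dots+\gamma_0$. Since $N_{i+j}\le N_j+i$,
\[
\sum_{j\ge0}\frac\beta{w_j}\circ\theta^{-j}=\sum_{i,j\ge0}\frac{4^{-i}\gamma_{-i-j}}{(1+\delta)^{N_j}}\le\sum_{i\ge0}2^{-i}\sum_{l\ge0}\frac{\gamma_{-l}}{(1+\delta)^{N_l}}\le\frac2\delta.
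\]
By the Cauchy--Schwarz inequality in $j$ and the invariance of $\Pr$,
\[
\big\|\Sigma|h|\big\|^2_{0,1}\le\frac2\delta\,\E\Big[\beta^{-1}\sum_jw_ja_j\Big].
\]
Localize on an event $G\in\F_0$ where $\beta^{-1}$ and $\oP_0$ are bounded, and let $h$ vanish outside $G$. By stationarity and \eqref{weighted},
\[
\E\int_0^\infty|z^\star||h|\,dt=\E\int_0^1|z^\star|\,\Sigma|h|\,dt\le K_s\|h\|.
\]
If moreover $h\in\M$, every term of $\Sigma h$ is an unforced output. So is their sum, by Lemma \ref{closed} for the unforced system. Lemma \ref{star} then gives $(z^\star,h)=\E\int_0^1\la z^\star,\Sigma h\ra dt=0$.
\end{proof}

\begin{theorem}\label{stationary}
Assume Hypothesis \ref{stat}. All the limits below are almost sure.
\begin{enumerate}
\item For every $x$ and every control,
\[
\liminf_{T\to\infty}\frac1T\int_0^T\ell_t\,dt\ge\lambda,\qquad\liminf_{T\to\infty}\frac{\oJ_T(x)}T\ge\lambda,\qquad\liminf_{\alpha\to0}2\alpha\oJ^\alpha(x)\ge\lambda.
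\]
\item Let $\lambda<\infty$. Then $2\alpha\oJ^\alpha(x)\to\lambda$ for every $x$ if and only if, for the unforced system, $2\alpha\oJ^\alpha(x)\to0$ for every $x$. The same holds for $\oJ_T(x)/T$.
\item Let $\lambda<\infty$, and suppose that the unforced system has $\oJ_\infty(x)<\infty$ a.s. for every $x$. Then for every $x$ there is a control $\bar u$, with running cost $\bar\ell$, such that
\[
\frac{\oJ_T(x)}T,\qquad2\alpha\oJ^\alpha(x),\qquad\frac{J_T(x,\bar u)}T,\qquad2\alpha J^\alpha(x,\bar u),\qquad\frac1T\int_0^T\bar\ell_t\,dt
\]
all converge to $\lambda$.
\item If $\lambda<\infty$ and the unforced system satisfies the finite cost condition, then \eqref{dual} has a solution on $[0,\infty)$ whose feedback \eqref{feedback} gives such a control for every $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $L$ and $M$. Let $\nu$ be the essential infimum of $\E_0[M\wedge\int_0^L|z|^2]$ over $\Z(0,L)$. Outputs can be pasted along events of $\F_0$, so $\E\nu$ is the infimum in Lemma \ref{closed}(3). For any output $z$ put $V_j=M\wedge\int_j^{j+L}|z|^2$. Then
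\[
\E_jV_j\ge\nu\circ\theta^j,\qquad L\int_0^{N+L}|z|^2dt\ge\sum_{j<N}V_j.
\]
The sequence $V_j-\E_jV_j$ splits into $L$ bounded martingale difference sequences, so its averages tend to zero. Birkhoff's theorem gives $\liminf T^{-1}\int_0^T|z|^2\ge\E\nu/L$.

Moreover, simultaneously for all outputs,
\[
\frac1N\,\E_0\int_0^{N+L}|z|^2dt\ge\frac1{LN}\,\E_0\sum_{j<N}\nu\circ\theta^j\longrightarrow\frac{\E\nu}L,
\]
by conditional dominated convergence. Since $2\alpha J^\alpha=4\alpha^2\int_0^\infty e^{-2\alpha T}J_T\,dT$, the same asymptotic bound holds for the discounted costs. Let $M\to\infty$ and take the supremum over $L$.

(2) By Birkhoff's theorem, $T^{-1}\int_0^T|z^\star|^2\to\lambda$ a.s. and in $L^1$. The operator $U\phi=\E_0[\phi\circ\theta]$ is a positive contraction of $L^1(\F_0)$ and of $L^\infty(\F_0)$. By Hopf's ergodic theorem \cite{Kr}, its Ces\`aro averages converge a.s. for every $\phi\in L^1$. For $\phi=\E_0\int_0^1|z^\star|^2$ we have $U^j\phi=\E_0\int_j^{j+1}|z^\star|^2$. Hence $T^{-1}\E_0\int_0^T|z^\star|^2\to\lambda$ a.s.

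Let $[z]^2$ denote either $T^{-1}\E_0\int_0^T|z|^2$ or $2\alpha\E_0\int_0^\infty e^{-2\alpha t}|z|^2$. In both cases $[z^\star]^2\to\lambda$. Let $\xi^\star$ be an initial state of $z^\star$.

Suppose that the unforced values tend to zero. Choose unforced outputs $\zeta^i$, starting from the basis vectors and depending on the parameter, with $[\zeta^i]\to0$. The output
\begin{equation}\label{correct}
z=z^\star+\sum_i(x_i-\xi^\star_i)\zeta^i
\end{equation}
starts from $x$, and $[z]^2\to\lambda$ by the triangle inequality. With (1), this proves convergence.

Conversely, let $z,z'$ start from $x$ and $0$, with $[z]^2\to\lambda$ and $[z']^2\to\lambda$. Then $z-z'$ is an unforced output starting from $x$. By (1) at the point $x/2$,
\[
[z-z']^2=2[z]^2+2[z']^2-4\big[\tfrac12(z+z')\big]^2\longrightarrow0.
\]

(3) In \eqref{correct} take fixed $\zeta^i$ with $\E_0\int_0^\infty|\zeta^i|^2<\infty$. They affect neither the conditional nor the pathwise limits of the averages.

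(4) Apply Proposition \ref{costate} to $z^\star$ on each event of the localization in Lemma \ref{clock}, and paste the solutions. By \eqref{otherx}, the feedback started from $x$ has output $z^\star+h^{0,x-\xi^\star}$. This is of the form used in (3).
\end{proof}

\begin{example}
On the two-sided Wiener space, let $Y$ be the stationary Ornstein--Uhlenbeck process driven by $W$, with generator $\mathcal L$. Consider
\[
dX_t=(B_tu_t+1)\,dt,\qquad B_t=1_{\{|Y_t|\le1\}},\qquad\ell=X^2+u^2.
\]
In $L^2$ of the invariant law, the nonnegative operator $-\mathcal L+2\cdot1_{[-1,1]}$ has compact resolvent and trivial kernel. By the Feynman--Kac formula, $\E\exp(-2\int_0^tB)\le e^{-at}$ for some $a>0$.

The feedback $u=-BX$, used after time $m$, therefore gives the finite cost condition for the unforced system. It also gives the square integrable stationary state $X_t=\int_{-\infty}^t\exp(-\int_s^tB)\,ds$, so $\lambda<\infty$. Thus all of Theorem \ref{stationary} applies.

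However, $\oP_t$ is at least the conditional expectation of the time that $Y$ needs to reach $[-1,1]$. So $\|\oP_t\|_{L^\infty(\Omega)}=\infty$ for every $t$, and the stabilizability assumptions of \cite{GM,GM2,GT,LT} all fail.
\end{example}

\begin{thebibliography}{99}

\bibitem{AE} S.~Ankirchner and S.~Engelhardt. Long term average cost control problems without ergodicity. \emph{Appl. Math. Optim.} 86 (2022).

\bibitem{Bi} J.-M.~Bismut. Linear quadratic optimal stochastic control with random coefficients. \emph{SIAM J. Control Optim.} 14 (1976), 419--444.

\bibitem{DI} G.~Da Prato and A.~Ichikawa. Quadratic control for linear time-varying systems. \emph{SIAM J. Control Optim.} 28 (1990), 359--381.

\bibitem{Ev} I.~V.~Evstigneev. Optimal economic planning taking account of stationary random factors. \emph{Dokl. Akad. Nauk SSSR} 206 (1972), 1040--1042.

\bibitem{Ev2} I.~V.~Evstigneev. Turnpike theorems in probabilistic models of economic dynamics. \emph{Math. Notes} 19 (1976), 165--171.

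\bibitem{Ga} L.~I.~Gal'chuk. Existence and uniqueness of a solution for stochastic equations with respect to semimartingales. \emph{Theory Probab. Appl.} 23 (1978), 751--763.

\bibitem{GR} L.~Gr\"une and A.~Rantzer. On the infinite horizon performance of receding horizon controllers. \emph{IEEE Trans. Automat. Control} 53 (2008), 2100--2111.

\bibitem{GM} G.~Guatteri and F.~Masiero. Infinite horizon and ergodic optimal quadratic control for an affine equation with stochastic coefficients. \emph{SIAM J. Control Optim.} 48 (2009), 1600--1631. Numbering as in arXiv:0707.0606.

\bibitem{GM2} G.~Guatteri and F.~Masiero. Ergodic optimal quadratic control for an affine equation with stochastic and stationary coefficients. \emph{Systems Control Lett.} 58 (2009), 169--177.

\bibitem{GT} G.~Guatteri and G.~Tessitore. Backward stochastic Riccati equations and infinite horizon L-Q optimal control with infinite dimensional state space and random coefficients. \emph{Appl. Math. Optim.} 57 (2008), 207--235.

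\bibitem{Kr} U.~Krengel. \emph{Ergodic Theorems}. De Gruyter, Berlin, 1985.

\bibitem{LT} X.~Lin and N.~Touzi. Ergodic linear-quadratic optimal control with stochastic coefficients. arXiv:2610.30219 (2026).

\bibitem{St} C.~Stricker. Arbitrage et lois de martingale. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 26 (1990), 451--460.

\bibitem{Ta} S.~Tang. General linear quadratic optimal stochastic control problems with random coefficients: linear stochastic Hamilton systems and backward stochastic Riccati equations. \emph{SIAM J. Control Optim.} 42 (2003), 53--75.

\bibitem{Ta2} S.~Tang. Dynamic programming for general linear quadratic optimal stochastic control with random coefficients. \emph{SIAM J. Control Optim.} 53 (2015), 1082--1106.

\bibitem{WZ} J.~Wu and Q.~Zhang. The ergodic linear-quadratic optimal control problems with random periodic coefficients. arXiv:2601.08672 (2026).

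\end{thebibliography}
\end{document}
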